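\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sg}{sg}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On morphisms of Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaw and Werner proved that isomorphisms between fine Bergman fans of simple, non-free matroids come from matroid isomorphisms. We extend their theorem to non-invertible maps. A lattice map taking flats to flats is, up to sign, induced by a strong map of matroids, unless it factors through a line.

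We then classify arbitrary morphisms of fine Bergman fans, apart from those which factor through a flat of small rank. The bound on this rank is linear in a Sylvester--Gallai invariant of the source, and is at most $16$ for matroids realizable in characteristic zero. For proper morphisms we find the optimal bound in terms of this invariant.
\end{abstract}

\maketitle
\centerline{MSC(2020): 14T20, 05B35, 52C35}

\section{Introduction}

Which linear maps send the fine Bergman fan of one matroid into that of another? For hyperplane arrangements, such maps arise from morphisms of complements which extend to the maximal wonderful compactifications. Shaw and Werner \cite{SW} settled the case of isomorphisms. In this paper we treat maps which need not be injective or surjective.

Let $M$ be a simple matroid on $E$, and let $M'$ be a loopfree matroid on $E'$. Put $N_E=\Z^E/\Z(1,\dots,1)$, and let $v_S\in N_E$ be the class of the indicator vector of $S\subseteq E$. The cones of the fine Bergman fan $B_f(M)$ are spanned by the vectors $v_F$, where $F$ runs through a flag of flats. A \emph{morphism} $B_f(M)\to B_f(M')$ is a homomorphism $\phi\colon N_E\to N_{E'}$ whose real extension sends every cone into a cone.

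The standard examples come from \emph{strong maps}, that is, maps $f\colon E'\to E$ under which preimages of flats are flats. A strong map induces the morphism $f^*$ with $f^*(v_S)=v_{f^{-1}(S)}$. Special cases are the projections given by deletion and the inclusions given by matroid quotients, see \cite{FR}. Theorem 6.3 of \cite{SW} says that, for simple matroids which are not free, every isomorphism $B_f(M)\to B_f(M')$ is induced in this way by a matroid isomorphism. Our first result removes the invertibility, and it uses only the rays of the two fans.

\begin{thmintro}[{\bf\ref{thm:rays}}]
Let $\phi\colon N_E\to N_{E'}$ be a homomorphism which sends the vector $v_F$ of every flat of $M$ to the vector of some flat of $M'$. Then $\phi=\pm f^*$ for a strong map $f$, or $\phi$ factors through the projection to a flat of rank at most $2$.
\end{thmintro}

The theorem of Shaw and Werner follows at once, see Corollary \ref{cor:SW}. A general morphism may stretch rays or send them into the interior of larger cones. Then new maps appear, even among lattice isomorphisms.

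\begin{example}\label{ex:pentagon}
Let $E=\Z/5\Z$. The map $(x_i)\mapsto(x_i+x_{i+1})$ is an automorphism of $N_E$. By Lemma \ref{lem:criterion} it is a morphism $B_f(U_{3,5})\to B_f(U_{5,5})$. It is not a multiple of any $f^*$.
\end{example}

We control general morphisms by the \emph{Sylvester--Gallai rank} $\sg(M)$. This is the largest rank of a simple minor of $M$ in which no line has exactly two points. It is at most $2$ for orientable matroids, at most $3$ for matroids realizable in characteristic zero, and at most $\log_2(|E|+1)$ in general.

Write the coordinates of $\phi$ as functions $\phi_i\colon E\to\Z$, and put $\phi_i(F)=\sum_{e\in F}\phi_i(e)$. We call the family $(\phi_i)_{i\in E'}$ \emph{equidistributed} if for every flat $F$ there are integers $a_F\geq0\geq b_F$ such that $\phi_i(F)=a_F$ whenever $\phi_i$ takes a positive value on $F$, and $\phi_i(F)=b_F$ whenever $\phi_i$ takes a negative value on $F$. Lemma \ref{lem:equi} says exactly when such a family defines a morphism to $B_f(M')$.

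\begin{thmintro}[{\bf\ref{thm:general}}]
Every morphism $B_f(M)\to B_f(M')$ is given by an equidistributed family, or factors through the projection to a flat of rank at most $4\sg(M)+4$.
\end{thmintro}

A morphism is \emph{proper} if it contracts no ray. For such morphisms we obtain a sharper statement.

\begin{thmintro}[{\bf\ref{thm:proper}} and Corollary {\bf\ref{cor:proper}}]
Suppose that $M$ has rank at least $\sg(M)+3$. Then every proper morphism $B_f(M)\to B_f(M')$ is, up to sign, given by a non-negative equidistributed family, and it maps cones onto cones. If it sends the primitive generators of all rays to primitive vectors, then it equals $\pm f^*$ for a strong map $f$.
\end{thmintro}

For every value of $\sg(M)\geq2$, the first assertion fails for some matroid of rank $\sg(M)+2$, see Example \ref{ex:sharp}. In Section \ref{sec:real} we make the classification explicit for hyperplane arrangements. The only new maps there are the \emph{spike maps}, whose coordinates are sums over subsets of pairwise coplanar lines.

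\begin{thmintro}[{\bf\ref{thm:real}}]
Let $M$ be realizable in characteristic zero and of rank at least $6$, or orientable and of rank at least $5$. Then every proper morphism $B_f(M)\to B_f(M')$ is an integer multiple of $f^*$ for a strong map $f$, or an integer multiple of a spike map.
\end{thmintro}

Earlier classification results concern invertible linear maps. Besides \cite{SW}, there is the work of Abreu and Pacini on tropical moduli spaces \cite{AP}, of Kurul and Werner on dominant endomorphisms of arrangement complements \cite{KW}, and of Rettenmayr and Werner on Cremona automorphisms \cite{RW}.

The proof in \cite{SW} compares intersection numbers in Chow rings. We study instead the differences $\phi_i-\phi_j$, which we call pencils. They resemble multinets \cite{FY} with only two classes, balanced on flats of every rank. Our bound on the rank of a pencil is analogous to the dimension bounds of Pereira and Yuzvinsky \cite{PY}. The idea of deriving rank bounds for products of linear forms from Sylvester--Gallai theorems goes back to work on polynomial identities \cite{DS,KS}.

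We do not classify the morphisms which factor through a flat of small rank, except for the matroids of Proposition \ref{prop:girth}. We also do not know whether the constant $4\sg(M)+4$, or the ranks $6$ and $5$ above, can be lowered. In view of Example \ref{ex:pentagon} we ask: for an arbitrary simple matroid of rank at least $4$, is every morphism which is a lattice isomorphism of the form $\pm f^*$?

\section{Bergman fans and pencils}\label{sec:prelim}

We refer to \cite{Oxley} for matroids. Throughout, $M$ is simple with rank function $r$, and $M'$ is loopfree. Lines and planes are flats of rank $2$ and $3$. If $G$ runs through the flats covering a flat $F$, then the sets $G\setminus F$ partition $E\setminus F$. Moreover,
\begin{equation}\label{eq:cover}
\cl(F\cup x)\cap G=F\qquad\text{for flats $F\subseteq G$ and $x\notin G$.}
\end{equation}
The support $B(M')$ of $B_f(M')$ consists of the classes of those $x\in\R^{E'}$ for which all upper level sets $\{i: x_i\geq t\}$ are flats, see \cite{AK}.

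A \emph{weight} is a function $w\colon E\to\Z$. We put $w(S)=\sum_{e\in S}w(e)$ and write $\delta_S$ for the indicator weight of $S$. Every homomorphism $\phi\colon N_E\to N_{E'}$ has the form
\[
\phi(v_S)=\sum_{i\in E'}\phi_i(S)\,v_i
\]
for weights $\phi_i$ with a common total $\phi_i(E)$. We call them the \emph{coordinates} of $\phi$. They are unique up to adding the same weight to all of them. The map $\phi$ factors through the projection $N_E\to N_Z$ to a flat $Z$ if and only if all differences $\phi_i-\phi_j$ are supported on $Z$.

\begin{definition}
A set is \emph{mixed} for a weight $w$ if $w$ takes both a positive and a negative value on it. A weight $w$ is a \emph{pencil} if $w(E)=0$ and $w(F)=0$ for every mixed flat $F$.
\end{definition}

The flats of a restriction $M|S$ are the intersections of $S$ with flats of $M$. Hence, when studying a single pencil, we may replace $M$ by its restriction to the support. The restriction of a pencil to a mixed flat is again a pencil.

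\begin{lemma}\label{lem:criterion}
A homomorphism $\phi$ is a morphism $B_f(M)\to B_f(M')$ if and only if all differences $\phi_i-\phi_j$ are pencils and $\phi(v_F)\in B(M')$ for all flats $F$.
\end{lemma}

\begin{proof}
Let $\phi$ be a morphism and $w=\phi_i-\phi_j$. The function $x_i-x_j$ does not change sign on any cone of $B_f(M')$. For $e\in F$, the vectors $v_e$ and $v_F$ lie in a common cone, so $w(e)w(F)\geq0$. Hence $w$ is a pencil.

Conversely, let $w$ be a pencil and let $F\subseteq G$ be flats. If $w(F)>0$, then $w$ is positive somewhere on $G$, and so $w(G)\geq0$. Thus, as $F$ runs through a flag, no two of the vectors $\phi(v_F)$ order a pair of coordinates in opposite ways. Their upper level sets therefore form a single chain of flats of $M'$. The cone of this chain contains all these vectors.
\end{proof}

For a morphism $\phi$ and a flat $F$, the lemma gives the implication
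\begin{equation}\label{eq:dominate}
\phi_i(F)>\phi_j(F)\quad\Longrightarrow\quad\phi_i(e)\geq\phi_j(e)\ \text{ for all } e\in F.
\end{equation}

\begin{lemma}\label{lem:strong}
Suppose that $\phi_i=c\,\delta_{f(i)}$ for a map $f\colon E'\to E$ and an integer $c\neq0$, and that $\phi(v_F)\in B(M')$ for all flats $F$. Then $f$ is a strong map and $\phi=cf^*$. If $c<0$, then $f^{-1}(S)$ is a flat for every $S\subseteq E$.
\end{lemma}

\begin{proof}
We have $\phi(v_F)=c\,v_{f^{-1}(F)}$, which settles the case $c>0$. If $c<0$, then $E'\setminus f^{-1}(e)$ is a flat for every $e\in E$. Every set $f^{-1}(S)$ is an intersection of such flats.
\end{proof}

\section{Linear maps preserving the rays}\label{sec:rays}

In this section we prove Theorem \ref{thm:rays}. It rests on two lemmas.

\begin{lemma}\label{lem:width}
For every weight $w$ there are flats $F_+$ and $F_-$ with
\[
w(F_+)-w(F_-)\geq r(\supp w).
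\]
\end{lemma}

\begin{proof}
We may assume that $\supp w=E\neq\emptyset$, and we use induction on the rank. If $F\neq E$ is a flat with covers $G_1,\dots,G_m$, then
\[
\sum_{a=1}^m\bigl(w(G_a)-w(F)\bigr)=w(E)-w(F).
\]
Here $m\geq2$ unless $F$ is a hyperplane. If all hyperplanes had weight $w(E)$, then by descending induction all flats would have weight $w(E)$. Applied to $\emptyset$ and to the points, this would give $w=0$. So there is a hyperplane $H$ with $w(E\setminus H)\neq0$. Changing the sign of $w$, we assume $w(E\setminus H)>0$.

By induction there are flats $F_\pm\subseteq H$ with $w(F_+)-w(F_-)\geq r(E)-1$. By \eqref{eq:cover}, the sets $G\setminus F_+$, where $G\not\subseteq H$ covers $F_+$, partition $E\setminus H$. One of these covers satisfies $w(G)\geq w(F_+)+1$, and we replace $F_+$ by it.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $(\phi_i)_{i\in E'}$ be weights with a common total, such that the support of each difference has rank at most $2$. Then all differences are supported on a single flat of rank at most $2$, or, after subtracting a common weight, $\phi_i=c\,\delta_{f(i)}$ for some $c\neq0$ and a non-constant map $f$.
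\end{lemma}

\begin{proof}
We may assume that one member of the family is zero. Then the support of each non-zero member spans a line. Suppose that two members $u$ and $u'$ span different lines $L$ and $L'$. The support of $u-u'$ is collinear, and it contains the non-empty sets $\supp u\setminus L'$ and $\supp u'\setminus L$. So these sets are single points $a$ and $b$, and both supports contain a common point $o$. As $a,b,o$ are not collinear, we have $u(o)=u'(o)$. Hence
\[
u=c(\delta_a-\delta_o),\qquad u'=c(\delta_b-\delta_o).
\]

Let $u''$ be any non-zero member. By symmetry we assume that its line is not $L$. The same argument shows that $u''=c(\delta_x-\delta_o)$ or $u''=c(\delta_a-\delta_x)$ for some $x\notin L$. In the second case the line of $u''$ is not $L'$ either. So $u''$ would agree with $u'$ at $b$ or at $o$, which is false. Thus every member has the form $c(\delta_x-\delta_o)$.
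\end{proof}

\begin{thm}\label{thm:rays}
Let $\phi\colon N_E\to N_{E'}$ be a homomorphism such that for every flat $F$ of $M$ there is a flat $F'$ of $M'$ with $\phi(v_F)=v_{F'}$. Then $\phi=\pm f^*$ for a strong map $f$, or $\phi$ factors through the projection to a flat of rank at most $2$.
\end{thm}

\begin{proof}
Each difference $w=\phi_i-\phi_j$ satisfies $|w(F)|\leq1$ for all flats $F$. By Lemma \ref{lem:width}, its support has rank at most $2$. Now apply Lemmas \ref{lem:lines} and \ref{lem:strong}. The constant $c$ is a value of some difference, so $c=\pm1$.
\end{proof}

The maps of this kind which factor through a line $L$ are easy to list. They are given by $v_e\mapsto v_{F_e}$ for $e\in L$, where the $F_e$ are flats of $M'$ which cover all elements of $E'$ equally often.

\begin{cor}\label{cor:SW}
Let $r(M)\geq3$, and let $\phi\colon N_E\to N_{E'}$ be a lattice isomorphism sending each ray of $B_f(M)$ to a ray of $B_f(M')$. Then $\phi=\pm f^*$ for a bijective strong map $f$, and the minus sign occurs only if $M'$ is free. If $\phi$ is bijective on rays, then $f$ is a matroid isomorphism.
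\end{cor}

\begin{proof}
The map $\phi$ preserves primitive vectors, so Theorem \ref{thm:rays} applies. As $\phi$ is injective, it does not factor through a line, and $f$ is surjective. Since $|E|=|E'|$, the map $f$ is bijective. The statement about the sign follows from Lemma \ref{lem:strong}. If $\phi$ is bijective on rays, then $M$ and $M'$ have equally many flats, so $f$ is an isomorphism.
\end{proof}

The case of rank $2$ being trivial, this contains \cite[Theorem 6.3]{SW}. Lemma \ref{lem:lines} also identifies the matroids for which no hypothesis on the rays is needed.

\begin{prop}\label{prop:girth}
The following are equivalent.
\begin{enumerate}
\item The matroid $M$ has no circuit with at most four elements.
\item For all $M'$, every morphism $B_f(M)\to B_f(M')$ which has rank at least $2$ as a linear map is an integer multiple of $f^*$ for a strong map $f$.
\end{enumerate}
\end{prop}

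\begin{proof}
Assume (1), so that every set with at most three elements is a flat. Let $w$ be a pencil with $w(p)>0>w(q)$, and let $e$ be a third element. The flats $\{p,q\}$ and $\{p,q,e\}$ are mixed, so $w(e)=0$. Since every line has two points, (2) follows from Lemmas \ref{lem:lines} and \ref{lem:strong}.

Conversely, for a circuit $\{a,b,c\}$ take the coordinates $\delta_a$, $\delta_b$, $2\delta_c-\delta_a$. For a circuit $\{a,b,c,d\}$ take $\delta_{\{a,b\}}$, $\delta_{\{c,d\}}$, $\delta_{\{a,c\}}$. By Lemma \ref{lem:criterion}, these define morphisms of rank $2$ to $B_f(U_{3,3})$. In both cases some difference has more than two points in its support, so (2) fails.
\end{proof}

Asymptotically almost all matroids satisfy condition (1), see \cite{PP}.

\section{The rank of a pencil}\label{sec:pencils}

Recall that $\sg(M)\geq1$ is the largest rank of a simple minor of $M$ without two-point lines. Such a minor of rank $s$ has at least $2^s-1$ elements. This follows by induction, joining a point to all points of a hyperplane which misses it.

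Every simple orientable matroid of rank at least $3$ has a two-point line, by the Sylvester--Gallai theorem for pseudolines \cite[Chapter 6]{BLSWZ}. Every simple matroid of rank at least $4$ which is realizable over $\C$ has a two-point line, by Kelly's theorem \cite{Kelly}. Both classes are closed under minors, and a matroid realizable in characteristic zero is realizable over $\C$. This gives the bounds on $\sg(M)$ stated in the introduction.

\begin{lemma}\label{lem:twoflats}
Suppose that the support of a pencil $w$ is contained in the union of two flats $H_1$ and $H_2$, but in neither of them. Then $w$ is identically zero on $H_1\cap H_2$.
\end{lemma}

\begin{proof}
We may assume that $E=\supp w$. Suppose that $p\in H_1\cap H_2$. We claim that all elements outside $H_1\cap H_2$ have the same sign as $p$.

If not, we may assume that $w(p)>0>w(x_2)$ for some $x_2\in H_2\setminus H_1$. Choose $x_1\in H_1\setminus H_2$ and put $L_i=\cl\{p,x_i\}$. By \eqref{eq:cover}, the plane $\cl\{p,x_1,x_2\}$ is the union of $L_1$ and $L_2$. This plane and $L_2$ are mixed, so $w(L_1)=w(p)>0$. Hence $L_1$ is not mixed, and $w(L_1)\geq w(p)+w(x_1)>w(p)$. This contradiction proves the claim.

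The claim holds for every $p\in H_1\cap H_2$. So all elements of $E$ have the same sign, contradicting $w(E)=0$.
\end{proof}

\begin{prop}\label{prop:rank}
The support of a pencil has rank at most $\sg(M)+2$.
\end{prop}

\begin{proof}
We may assume that $E=\supp w\neq\emptyset$. Let $L$ be a mixed line. A two-point line in the simplification of $M/L$ corresponds to two covers $G_1,G_2$ of $L$ whose union is a flat. The restriction of $w$ to this flat is a pencil which is non-zero on $G_1\cap G_2=L$. This contradicts Lemma \ref{lem:twoflats}. Hence $r(M/L)\leq\sg(M)$.
\end{proof}

We say that a pencil \emph{splits} into $A$ and $B$ if its support is the union of the non-empty sets $A$ and $B$, and $\cl(A)\cap B=A\cap\cl(B)=\emptyset$.

\begin{lemma}\label{lem:split}
Let $w$ be a pencil which splits into $A$ and $B$.
\begin{enumerate}
\item We have $r(A)=r(B)=r(A\cup B)-1$.
\item If $w$ is positive on $A$ and negative on $B$, then $|w|$ is constant on $A\cup B$ and $r(A)\leq\sg(M)$.
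\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $E=A\cup B$, so that $A$ and $B$ are flats.

(1) By symmetry it suffices to show that $A$ is a hyperplane. If $B$ is not mixed, then $w(A)=-w(B)\neq0$. For $x\in B$ the flat $\cl(A\cup x)$ is then mixed. It has weight zero, so it contains $B$.

If $B$ is mixed, let $x,y\in B$ have opposite signs, let $p\in A$, and put $\Pi=\cl\{x,y,p\}$. Both $\Pi$ and $\Pi\cap B$ are mixed, so $w(\Pi\cap A)=0$. Hence $\Pi\cap A$ has at least two points, and $y\in\cl(A\cup x)$. As this holds for all pairs of opposite signs, $B$ lies in a single cover of $A$.

(2) A mixed line consists of one point of $A$ and one point of $B$. So $|w|$ is constant, and every mixed flat has equally many points in $A$ and in $B$. Fix $q\in B$. Since $r(M/q)=r(A)$, it suffices to show that every plane $\Pi$ through $q$ contains three lines through $q$.

If $\Pi$ is mixed, it contains two points $p,p'\in A$ and a second point $q'\in B$. These lie on three different lines through $q$.

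If $\Pi\subseteq B$, choose $p\in A$ and put $G=\cl(\Pi\cup p)$, so that $G\cap B=\Pi$. By (1), applied to the restriction of $w$ to $G$, there are non-collinear points $p_1,p_2,p_3\in G\cap A$. Each plane $\cl\{q,p_i,p_j\}$ contains a point $q_{ij}\in\Pi\setminus q$. Two of these three planes meet in a line of the form $\{q,p_i\}$. So the three points $q_{ij}$ lie on different lines through $q$.
\end{proof}

\section{Morphisms preserving the fine structure}\label{sec:general}

We now classify the morphisms which do not factor through a flat of small rank.

\begin{definition}\label{def:equi}
A family of weights $(\phi_i)_{i\in E'}$ with a common total is \emph{equidistributed} if for every flat $F$ there are integers $a_F\geq0\geq b_F$ with the following property. If $\phi_i$ takes a positive value on $F$, then $\phi_i(F)=a_F$. If $\phi_i$ takes a negative value on $F$, then $\phi_i(F)=b_F$.
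\end{definition}

For such a family we put $F^\pm=\{i\in E':\pm\phi_i(F)>0\}$. Then
\begin{equation}\label{eq:equi}
\phi(v_F)=a_F\,v_{F^+}+b_F\,v_{F^-}.
\end{equation}

\begin{lemma}\label{lem:equi}
An equidistributed family defines a morphism $B_f(M)\to B_f(M')$ if and only if $F^+$ and $E'\setminus F^-$ are flats of $M'$ for every flat $F$ of $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:equi} and Lemma \ref{lem:criterion}, it suffices to show that each $\phi_i-\phi_j$ is a pencil. Let $F$ be a flat which is mixed for this difference. If $F$ is mixed for $\phi_i$ or for $\phi_j$, then $a_F=b_F=0$. Otherwise $\phi_i$ and $\phi_j$ both take a positive value on $F$, or both take a negative value. In each case $\phi_i(F)=\phi_j(F)$.
\end{proof}

\begin{example}
The coordinates $c\,\delta_{f(i)}$ of $cf^*$ are equidistributed. So are the indicator weights of the translates of a subspace in a finite affine geometry.

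For an example with both signs, let $M$ be the matroid of the complete graph $K_n$, and put $\phi_k=\delta_{1k}-\delta_{2k}$ for $3\leq k\leq n$. If a flat $F$ contains the edge $12$, take $a_F=b_F=0$. Otherwise take $a_F=1$ and $b_F=-1$. This morphism tropicalizes the map with coordinates $(z_k-z_1)/(z_k-z_2)$, which sends the braid arrangement complement to the Losev--Manin space.
\end{example}

\begin{thm}\label{thm:general}
Let $\phi\colon B_f(M)\to B_f(M')$ be a morphism which does not factor through the projection to a flat of rank at most $4\sg(M)+4$. Then $\phi$ is given by an equidistributed family, and the support of each member has rank at most $\sg(M)+1$.
\end{thm}

\begin{proof}
Put $s=\sg(M)+2\geq3$. By Proposition \ref{prop:rank}, the support of each difference $\phi_i-\phi_j$ has rank at most $s$. Together these supports span a flat $W$, and by hypothesis $r(W)\geq4s-3$.

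We first normalize the coordinates. Fix an index $0\in E'$. Choose an inclusion-minimal set of indices, called $1,\dots,m$, such that the supports of the $\phi_a-\phi_0$ span $W$. Then $m\geq2$. In what follows $a$ and $b$ denote different elements of $\{1,\dots,m\}$. Put
\[
H_a=\cl\Bigl(\,\bigcup_{b\neq a}\supp(\phi_b-\phi_0)\Bigr).
\]
By minimality there is $x_a\notin H_a$ with $\phi_a(x_a)\neq\phi_0(x_a)$. The support of $\phi_a-\phi_b$ lies in $H_a\cup H_b$ and contains $x_a$ and $x_b$. By Lemma \ref{lem:twoflats}, the weights $\phi_a$ and $\phi_b$ agree on $H_a\cap H_b$. So there is a weight which equals $\phi_a$ on $H_a$ for every $a$, and equals $\phi_0$ outside all the $H_a$. We subtract it from all coordinates.

Now $\phi_a$ vanishes on $H_a$. At a point outside $H_a\cup H_b$, the weights $\phi_0,\dots,\phi_m$ all agree, and by the normalization one of them vanishes. Moreover $x_a\in H_b$, so $\phi_a(x_a)\neq\phi_b(x_a)=0$. Hence the sets $S_a=\supp\phi_a$ satisfy
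\begin{equation}\label{eq:petals}
\emptyset\neq S_a\subseteq H_b\setminus H_a .
\end{equation}

Next we show that $m$ is large. By \eqref{eq:petals}, the pencil $\phi_a-\phi_b$ splits into $S_a$ and $S_b$. Lemma \ref{lem:split} gives $r(S_1\cup S_a)=r(S_1)+1\leq s$ for $a\neq1$. Since $W$ lies in the closure of $S_1\cup\dots\cup S_m\cup\supp(\phi_1-\phi_0)$, we get
\[
4s-3\leq r(W)\leq(s-1)+(m-1)+s .
\]
Thus $m\geq2s-1$. By \eqref{eq:petals}, any choice of one point from each $S_a$ is independent. So a flat of rank $t$ is disjoint from at least $2s-1-t$ of the sets $S_a$.

Let $i\in E'$ be arbitrary. The support of $\phi_i-\phi_1$ is disjoint from some $S_a$ with $a\neq1$. Then $\supp\phi_i$ is disjoint from $S_a$, so it lies in $\supp(\phi_i-\phi_a)$ and has rank at most $s$. Its closure is therefore disjoint from some $S_b$. It follows that
\[
r(\supp\phi_i)<r\bigl(\supp(\phi_i-\phi_b)\bigr)\leq s,
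\]
which is the asserted bound on the supports.

Finally, let $i,j\in E'$ and let $F$ be a flat. The flat $G=\cl(\supp\phi_i\cup\supp\phi_j)$ has rank at most $2s-2$, so it is disjoint from some $S_a$. On $G$ the weight $\phi_i$ agrees with the pencil $\phi_i-\phi_a$. Hence, if $F$ is mixed for $\phi_i$, then $\phi_i(F)=\phi_i(F\cap G)=0$. In particular, $\phi_i$ has non-negative total on every flat on which it takes a positive value.

Suppose that $\phi_i$ and $\phi_j$ both take a positive value on $F$. Then $\phi_a(E)=\phi_i(E)\geq0$, so there is a point $x$ with $\phi_a(x)>0$. The flat $F_1=\cl((F\cap G)\cup x)$ is mixed for both $\phi_i-\phi_a$ and $\phi_j-\phi_a$. By \eqref{eq:cover} we have $F_1\cap G=F\cap G$. Therefore
\[
\phi_i(F)=\phi_i(F_1)=\phi_a(F_1)=\phi_j(F_1)=\phi_j(F),
\]
and this common value is non-negative. This provides $a_F$. The same argument with the signs reversed provides $b_F$.
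\end{proof}

\section{Proper morphisms}\label{sec:proper}

A flat $Y$ is \emph{null} for $\phi$ if $\phi(v_F)=0$ for all flats $F\supseteq Y$. If $\phi$ is proper and $r(M)\geq2$, then $E$ is the only null flat. The next theorem only requires that no flat of small rank is null. So it also covers maps such as the projection to a restriction of large rank.

\begin{thm}\label{thm:proper}
Let $\phi\colon B_f(M)\to B_f(M')$ be a morphism without null flats of rank at most $\sg(M)+2$. Then $\phi$ or $-\phi$ is given by an equidistributed family of non-negative weights $y_i$. Moreover, one of the following holds.
\begin{enumerate}
\item We have $\phi=cf^*$ for a strong map $f$ and an integer $c\neq0$.
\item There are at least two flats, called legs, of a common rank $\rho$ with $2\leq\rho\leq\sg(M)$, any two of which span a flat of rank $\rho+1$. There are integers $c\geq1$ and $n\geq2$ such that each $y_i$ either is supported on the intersection of all legs, or equals $c\,\delta_T$ for an $n$-element set $T$ which spans one leg and is disjoint from the others. Every leg is spanned by such a set $T$.
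\end{enumerate}
\end{thm}

\begin{proof}
The \emph{degree} of a pencil is the sum of its positive values. As $\emptyset$ is not null, we have $\phi\neq0$. Choose indices, called $1$ and $2$, such that $w=\phi_1-\phi_2$ has the largest possible degree $k$. Subject to this, choose them so that $Z=\cl(\supp w)$ has the largest possible rank.

We begin with an observation. Let $G\supseteq Z$ be a flat with $\phi_i(G)=\phi_1(G)$. On $G$ the weight $\phi_i$ differs from at least one of $\phi_1$ and $\phi_2$, and $G$ is mixed for that difference. Hence
\begin{equation}\label{eq:persist}
\phi_i(F)=\phi_1(F)=\phi_2(F)\qquad\text{for all flats }F\supseteq G.
\end{equation}
In particular, a flat $G\supseteq Z$ with $\phi(v_G)=0$ is null.

By Proposition \ref{prop:rank} and the hypothesis, $\phi(v_Z)\neq0$. Changing the signs of all coordinates preserves the pencil conditions. So we may assume that the set
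\[
I=\{t\in E':\phi_t(Z)<\phi_1(Z)\}
\]
is non-empty. Put $y_i=\phi_i-\min(\phi_1,\phi_2)$. All $y_i$ have total $k$, and $y_1,y_2$ are non-negative with disjoint supports in $Z$.

\emph{Claim 1: For $t\in I$, the weight $y_t$ is non-negative and vanishes on $Z$. For $j\notin I$ and $t\in I$, we have $y_j(Z)=k$, $y_j\geq0$ on $Z$, and $y_j\leq y_t$ outside $Z$.}

By \eqref{eq:dominate} we have $y_t\leq\min(y_1,y_2)=0$ on $Z$. Since $y_1(Z)=k$ and $y_1-y_t$ has degree at most $k$, we get $y_t=0$ on $Z$ and $y_t\geq0$ elsewhere. For $j\notin I$ we have $y_j(Z)\geq k$, so $y_j\geq y_t=0$ on $Z$ by \eqref{eq:dominate}. The rest follows because $y_j-y_t$ has degree at most $k$.

\emph{Claim 2: We have $r(Z)\leq\sg(M)+1$.}

Suppose that $\cl(\supp y_1)$ meets $\supp y_2$. Then this flat is mixed for $w$ and has weight zero, so it equals $Z$. For $t\in I$, the pencil $y_1-y_t$ then has degree $k$ and its support has rank greater than $r(Z)$. This contradicts our choice. The same argument applies with $1$ and $2$ exchanged. So $w$ splits into $\supp y_1$ and $\supp y_2$, and the claim follows from Lemma \ref{lem:split}.

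\emph{Claim 3: Let $x\in E$ and $G_x=\cl(Z\cup x)$. Then $y_i(G_x)\in\{0,k\}$ for all $i$, and $y_t(G_x)=0$ for some $t\in I$.}

For $j\notin I$ we have $y_j(G_x)=k$ by \eqref{eq:persist}. If $t\in I$ and $y_t(G_x)>0$, then $G_x$ is mixed for $y_1-y_t$, so $y_t(G_x)=k$. If all these values were $k$, then $G_x$ would be null. This is excluded by Claim 2.

By Claims 1 and 3, a weight $y_j$ with $j\notin I$ is non-positive outside $Z$. Its total outside $Z$ is zero, so it vanishes there. Thus all $y_i$ are non-negative. By Claim 3, each $y_i$ is supported on $G_x$ for any $x\in\supp y_i$.

We now prove equidistribution. Suppose that $y_i(F)>y_j(F)>0$ for a flat $F$. By \eqref{eq:dominate}, the supports of $y_i$ and $y_j$ share a point $x$, so both lie in $G_x$. Choose $t$ with $y_t(G_x)=0$ and a point $q\in\supp y_t$. The flat $F_1=\cl((F\cap G_x)\cup q)$ meets $G_x$ in $F\cap G_x$, and it is mixed for $y_i-y_t$ and for $y_j-y_t$. Hence $y_i(F)=y_t(F_1)=y_j(F)$, a contradiction.

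It remains to describe the supports. Put $Z_i=\cl(\supp y_i)$ and $\rho=\max_i r(Z_i)$. If $\rho=1$, then (1) holds by Lemma \ref{lem:strong}. Otherwise, the legs are the flats $Z_i$ of rank $\rho$.

Let $Z_i$ be a leg. By Claim 3 there are indices $j$ with $Z_j\not\subseteq Z_i$. For any such $j$ we also have $Z_i\not\subseteq Z_j$, since $\rho$ is maximal. Equidistribution then gives $y_j(Z_i)=y_i(Z_j)=0$. So $y_i-y_j$ splits into $\supp y_i$ and $\supp y_j$. By Lemma \ref{lem:split}, the flat $Z_j$ is a leg, $r(Z_i\cup Z_j)=\rho+1$ and $\rho\leq\sg(M)$. By the same lemma, $y_i$ and $y_j$ take one and the same value $c$ on their supports. Comparing with another leg shows that $c$ is also the same for two weights spanning the same leg. Finally, we have just seen that a flat $Z_j$ which is not a leg lies in every leg. This proves (2) with $n=k/c$.
\end{proof}

\begin{cor}\label{cor:proper}
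Let $r(M)\geq\sg(M)+3$, and let $\phi\colon B_f(M)\to B_f(M')$ be a proper morphism. Then the conclusions of Theorem \ref{thm:proper} hold, and $\phi$ maps every cone onto a cone. If $\phi(v_F)$ is primitive for all flats $F\neq\emptyset,E$, then $\phi=\pm f^*$ for a strong map $f$. This applies whenever $\phi$ is injective with torsion-free cokernel.
\end{cor}

\begin{proof}
The only null flat is $E$, so Theorem \ref{thm:proper} applies. By \eqref{eq:equi}, each $\phi(v_F)$ has at most two different coordinates. So rays go to rays, and cones go onto cones. In case (2), the image of the vector of a leg is divisible by $cn\geq2$. In case (1), every image is divisible by $c$.
\end{proof}

\begin{example}\label{ex:sharp}
The rank bound in Theorem \ref{thm:proper} is optimal for every value $\sg(M)\geq2$. Let $n\geq3$, and let $M$ be the matroid of affine dependence on $E=\mathbb F_2^n\setminus\{0\}$. It has rank $n+1$, and each of its lines has two points.

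For each non-zero linear form $\lambda$, let $\phi_\lambda$ be the indicator weight of $\{\lambda=1\}$. If an affine subspace $A$ is mixed for $\phi_\lambda-\phi_\mu$, then neither form is constant on $A$, so both weights have total $|A|/2$ on $A\cap E$. Hence $\phi$ is a morphism to the fan of a free matroid. It is injective by Fourier inversion on $\mathbb F_2^n$. So it is proper, and it factors through no flat other than $E$.

Suppose that the family $(\phi_\lambda-\psi)$ were equidistributed for some weight $\psi$. The condition at the points shows that $\psi$ takes values in $\{0,1\}$. Choose a line $L$ on which $\psi$ is constant. The totals $\phi_\lambda(L)$ take the values $0,1,2$, while $\psi(L)$ is $0$ or $2$. So two different non-zero totals of the same sign occur, a contradiction.

A simple minor of rank at least $n$ without two-point lines has at least $2^n-1$ elements. It would therefore be $M$ itself, which is impossible. So $\sg(M)\leq n-1$, and Corollary \ref{cor:proper} forces equality. Thus $r(M)=\sg(M)+2$. The example also shows that the bound in Theorem \ref{thm:general} is optimal up to a factor of at most $4$.
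\end{example}

\section{Realizable and orientable matroids}\label{sec:real}

In characteristic zero the legs in Theorem \ref{thm:proper} turn out to be lines. We first describe the resulting maps.

\begin{definition}
Let $L_1,\dots,L_m$ be distinct, pairwise coplanar lines of $M$, with $m\geq2$, and let $n\geq2$. A \emph{spike map} is a homomorphism each of whose coordinates has one of the following forms:
\begin{enumerate}
\item $\delta_T$, where $T$ is an $n$-element subset of one of the lines and is disjoint from the others;
\item $n\delta_o$, where $o$ is a point common to all the lines.
\end{enumerate}
\end{definition}

These coordinates are always equidistributed. If a flat $F$ contains one of the lines, then by coplanarity it contains each set $T$ which it meets, and we take $a_F=n$. Otherwise $F$ meets each line in at most one point. Then we take $a_F=n$ if $F$ contains a common point $o$, and $a_F=1$ if it does not. So Lemma \ref{lem:equi} determines the possible targets of a spike map and of its negative.

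\begin{thm}\label{thm:real}
Let $\phi\colon B_f(M)\to B_f(M')$ be a morphism. Suppose that $M$ is realizable in characteristic zero and $\phi$ has no null flat of rank at most $5$, or that $M$ is orientable and $\phi$ has no null flat of rank at most $4$. Then $\phi$ is an integer multiple of $f^*$ for a strong map $f$, or an integer multiple of a spike map. In particular, this holds for all proper morphisms if $r(M)\geq6$, respectively $r(M)\geq5$.
\end{thm}

The proof needs the following sharpening of Lemma \ref{lem:split}.

\begin{lemma}\label{lem:complex}
Let $M$ be realizable over $\C$. Let $w$ be a pencil which splits into $A$ and $B$, and which is positive on $A$ and negative on $B$. Then $r(A)\leq2$.
\end{lemma}

\begin{proof}
Represent $A\cup B$ by complex vectors, and let $V$ be the intersection of the linear spans of $A$ and $B$. By Lemma \ref{lem:split}, it is a hyperplane in each of these spans, and it contains no vector of $A\cup B$. After rescaling the vectors, $A$ and $B$ each lie in a translate of $V$, and $A$ spans its translate affinely.

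Let $p\in A$, $q\in B$ and $0\neq v\in V$. The elements of $A\cup B$ in the linear span of $p,q,v$ form a mixed flat of $M|(A\cup B)$. Since $|w|$ is constant on $A\cup B$, we get
\[
|A\cap(p+\C v)|=|B\cap(q+\C v)|.
\]
So the left hand side is a number $n_v$ which does not depend on $p$.

Translate $A$ into $V$ so that its barycenter is $0$. Choose a Hermitian product on $V$ such that $\sum_{p\in A}|\langle p,v\rangle|^2=|v|^2$ for all $v\in V$. Then $\sum_{p\in A}|p|^2=\dim V$, and
\[
\sum_{(p,p')\in A^2}|p-p'|^2=2|A|\dim V .
\]
Let $D$ contain one unit vector from each complex direction determined by two points of $A$. For $v\in D$ and a line $\ell$ of direction $v$, the ordered pairs in $A\cap\ell$ contribute at most $2n_v\sum_{p\in A\cap\ell}|\langle p,v\rangle|^2$ to this sum. So all pairs of direction $v$ together contribute at most $2n_v$.

Counting the points of $A$ on the lines through one of them gives $\sum_{v\in D}(n_v-1)=|A|-1$. Since $n_v\geq2$ for $v\in D$, we obtain
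\[
|A|\dim V\leq\sum_{v\in D}n_v\leq2(|A|-1).
\]
Hence $\dim V\leq1$, that is, $r(A)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We have $\sg(M)\leq3$, respectively $\sg(M)\leq2$, so Theorem \ref{thm:proper} applies. In its case (2) we must show that $\rho=2$. For orientable $M$ this follows from $\rho\leq\sg(M)$. For realizable $M$, apply Lemma \ref{lem:complex} to the difference of two weights $y_i,y_j$ which span different legs.
\end{proof}

We finish with a geometric consequence, a counterpart for finite morphisms of \cite[Corollary 6.4]{SW}. Let $\A$ be an essential arrangement in $\mathbb P^d_\C$, given by linear forms $(\ell_e)_{e\in E}$. These forms embed its complement $\Omega_\A$ as a closed subvariety of the torus $(\C^*)^E/\C^*$.

The maximal wonderful compactification $\mathcal W_\A$ is smooth, and it has one boundary divisor $D_F$ for each flat $F\neq\emptyset,E$. Two of these divisors meet exactly when the flats are comparable \cite{DP}. The units on $\Omega_\A$ are the scalar multiples of the functions $\prod_e\ell_e^{w(e)}$ with $w(E)=0$, and such a function has order $w(F)$ along $D_F$. It extends to a morphism $\mathcal W_\A\to\mathbb P^1$ if and only if its divisors of zeros and poles are disjoint. This happens exactly when $w$ is a pencil, which explains the name.

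\begin{cor}
Let $\A$ be an essential arrangement in $\mathbb P^d_\C$ with $d\geq5$. Suppose that its matroid is not covered by pairwise coplanar lines, each containing two points which lie on none of the others. Let $\A'$ be any essential complex arrangement, and let $g\colon\Omega_\A\to\Omega_{\A'}$ be a finite morphism which extends to a morphism $\mathcal W_\A\to\mathcal W_{\A'}$. Then there are a map $f\colon E'\to E$, an integer $c\neq0$ and constants $\lambda_i\in\C^*$ such that
\[
g=\bigl[\lambda_i\,\ell_{f(i)}^{\,c}\bigr]_{i\in E'}
\]
in the coordinates of the torus $(\C^*)^{E'}/\C^*$.
\end{cor}

\begin{proof}
By the description of the units, $g=[\lambda_i\prod_e\ell_e^{\phi_i(e)}]$ for weights $\phi_i$ with a common total. The ratio of any two forms of $\A'$ extends to a morphism $\mathcal W_{\A'}\to\mathbb P^1$. Hence all $\phi_i-\phi_j$ are pencils, and $\phi$ is a morphism to the fan of the free matroid on $E'$.

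If $\phi(v_F)=0$ for a flat $F\neq\emptyset,E$, then $g$ extends over the generic point of $D_F$ with values in $\Omega_{\A'}$. This is impossible because $g$ is finite. So $\phi$ is proper, and Theorem \ref{thm:real} applies. In case (2) of Theorem \ref{thm:proper} the legs would be lines, and they would cover $E$ since $\phi(v_e)\neq0$ for all $e$. This is excluded by the hypothesis, so $\phi=cf^*$.
\end{proof}

\end{document}
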